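# Laver-generic large cardinals for σ-closed and ccc forcing: characterizations, exact strength, and the continuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fuchino, Ottenbreit Maschio Rodrigues and Sakai proved a trichotomy theorem for Laver-generically supercompact cardinals. We sharpen its σ-closed and ccc cases.

For σ-closed forcing, Laver-generic supercompactness is equivalent to generic supercompactness of $\omega_2$, and this already implies $\mathsf{MA}^{+\omega_1}(\sigma\text{-closed})$. For ccc forcing, we prove the converse of their theorem and determine the possible values of the continuum. In particular, a Laver-generically supercompact cardinal for ccc forcing need not be the continuum, which answers their question.

We also show that a ccc-generically extendible or superhuge cardinal is extendible or superhuge in a ccc ground. This gives the exact consistency strength of the corresponding axioms.

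## 1. Introduction

### Definitions

A *generic embedding by* $Q$ is an elementary embedding $j:V\to M\subseteq V[H]$, definable in $V[H]$, where $H$ is $Q$-generic and $M$ is transitive. Its critical point is denoted by $\kappa$. It has *type $\Phi$ at $\lambda$* if $j(\kappa)>\lambda$ and the corresponding condition below holds.

| $\Phi$ | condition |
|---|---|
| supercompact | $j''\lambda\in M$ |
| extendible | $V[H]_{j(\lambda)}\subseteq M$ |
| super almost-huge | $j''\mu\in M$ for all $\mu<j(\kappa)$, and $j(\kappa)$ is regular in $V$ |
| superhuge | $j''j(\kappa)\in M$ |

Let $\Gamma$ be a class of posets.

- $\kappa$ is *$\Gamma$-generically $\Phi$* if for every $\lambda\ge\kappa$ there is such an embedding by some $Q\in\Gamma$.
- Following [FOS], $\kappa$ is *Laver-generically $\Phi$ for $\Gamma$* if, given also $P\in\Gamma$, we can arrange that $P$ is a complete suborder of $Q$ and $P,H\in M$.
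- It is *tightly* so if we can also arrange $|Q|\le j(\kappa)$.
- It is *strongly* so if $Q$ can be taken of the form $P*\dot R$, with $\dot R$ forced to be in $\Gamma$.

Posets may be preorders. In our hypotheses it suffices that some condition forces the existence of the embedding. In our conclusions every generic filter works.

Two conventions differ from [FOS]. Tightness is defined there by $|Q|=j(\kappa)$; we use the inequality, as later papers do [F1, F2]. Also, [FOS] omits the regularity of $j(\kappa)$ from super almost-hugeness; it holds automatically for ordinary almost huge embeddings. Our answer to the question of [FOS] holds for the original definitions as well.

### Previous results

The trichotomy theorem [FOS, Theorem 5.9] states the following, together with Löwenheim–Skolem theorems for stationary logics in each case.

1. If $\kappa$ is strongly Laver-generically supercompact for σ-closed posets, then $\kappa=\aleph_2$, and CH and $\mathsf{MA}^{+\omega_1}(\sigma\text{-closed})$ hold.
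2. If $\kappa$ is strongly Laver-generically supercompact for proper posets, then $\kappa=2^{\aleph_0}=\aleph_2$ and $\mathsf{PFA}^{+\omega_1}$ holds.
3. If $\kappa$ is Laver-generically supercompact for ccc posets, then $\kappa\le2^{\aleph_0}$, the sets $\mathcal P_\kappa\lambda$ carry $\aleph_1$-saturated normal ideals, and a strengthening of $\mathsf{MA}_{<\kappa}$ holds.

The authors ask whether $\kappa=2^{\aleph_0}$ in case 3. They prove this for tightly Laver-generically superhuge $\kappa$ [FOS, Theorem 5.8]. At the supercompact level, the later survey [F1, Theorem 8] still gives only the inequality.

König proved that his Game Reflection Principle is equivalent to the generic supercompactness of $\omega_2$ by σ-closed forcing ([K1]; see also [K2, Theorem 23]). The survey [Ho] quotes this theorem with "Laver-generically" in place of "generically". König's theorem, however, does not put the generic filter into $M$, and the proof of the forcing axiom in [FOS] depends on that.

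Laver-generic extendibility is consistent relative to an extendible cardinal [F2]. Fuchino and Usuba obtained an exact consistency strength at a much higher level: a tightly generically hyperhuge cardinal is hyperhuge in the least ground [FU].

### New results

**Theorem A.** *The following are equivalent.*

1. *$\omega_2$ is generically supercompact by σ-closed posets.*
2. *$\omega_2$ is Laver-generically supercompact for σ-closed posets.*
3. *$\omega_2$ is tightly Laver-generically supercompact for σ-closed posets.*

*Each implies $\mathsf{MA}^{+\omega_1}(\sigma\text{-closed})$.*

Thus "strongly" can be removed from case 1 of the trichotomy, and the Game Reflection Principle implies $\mathsf{MA}^{+\omega_1}(\sigma\text{-closed})$. Next, case 3 becomes an equivalence.

**Theorem B.** *The following are equivalent for a regular uncountable $\kappa$.*

1. *$\kappa$ is tightly Laver-generically supercompact for ccc posets.*
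2. *$\kappa$ is Laver-generically supercompact for ccc posets.*
3. *$\mathsf{MA}_{<\kappa}$ holds and $\kappa$ is ccc-generically supercompact.*
4. *$\mathsf{MA}_{<\kappa}$ holds and, for every $\lambda\ge\kappa$, there is a $\kappa$-complete normal fine $\aleph_1$-saturated ideal on $\mathcal P_\kappa\lambda$.*

A *ccc ground* is an inner model of ZFC of which $V$ is a ccc set-forcing extension.

**Theorem C.** *Let $\Phi$ be extendible, super almost-huge or superhuge.*

1. *$\kappa$ is ccc-generically $\Phi$ if and only if $\kappa$ is $\Phi$ in some ccc ground.*
2. *$\kappa$ is Laver-generically $\Phi$ for ccc posets if and only if $\kappa$ is $\Phi$ in some ccc ground and $\mathsf{MA}_{<\kappa}$ holds.*
3. *Assume the conditions in 2. For super almost-hugeness, tightness is automatic. For extendibility and superhugeness, tightness is equivalent to $2^{\aleph_0}=\kappa$.*

*Consequently, the existence of a ccc-generically $\Phi$ cardinal is equiconsistent with the existence of a $\Phi$ cardinal. The same holds for the Laver-generic version, with or without tightness.*

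In part 3, the implication from tightness to $2^{\aleph_0}=\kappa$ is the argument of [FOS, Theorem 5.8].

**Theorem D.** *If $\kappa$ is Laver-generically supercompact for ccc posets, then $\operatorname{cf}(2^{\aleph_0})\ge\kappa$.*

*Conversely, suppose $\kappa$ has one of the four large cardinal properties $\Phi$, and let $\theta$ be any cardinal with $\operatorname{cf}\theta\ge\kappa$. In some ccc extension, $2^{\aleph_0}=\theta$ and $\kappa$ is Laver-generically $\Phi$ for ccc posets. For supercompactness and super almost-hugeness it is tightly so, in the latter case with $|Q|=j(\kappa)$.*

So the question of [FOS] has a negative answer. Moreover, [FOS, Theorem 5.8] fails if tightness is dropped, and it fails if "superhuge" is weakened to "super almost-huge".

We do not improve case 2 of the trichotomy, and we do not claim Theorem C(1) for supercompactness. The variant definition in [F2] also requires $Q\in M$ and uses two-step iterations. Theorems C and D hold for that variant (Remark 5.2). Theorems A and B concern the definition above.

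## 2. Preliminaries

We use the following facts from [FOS, Lemmas 2.5 and 2.7, and Proposition 2.8 with its proof].

**(F1)** If $j''\lambda\in M$, then $x\in M$ and $j\restriction x\in M$ for every $x\in H(\lambda^+)^V$.

**(F2)** The critical point $\kappa$ of a ccc generic embedding is weakly inaccessible and carries a nontrivial $\kappa$-complete $\aleph_1$-saturated ideal. In particular, $V$, $M$ and $V[H]$ agree on $\omega_1,\omega_2,\omega_3$.

**(F3)** If $\kappa$ is ccc-generically supercompact, then $\mu^{<\kappa}=\mu$ for all regular $\mu\ge2^{<\kappa}$, and the ideals in Theorem B(4) exist. For singular $\lambda$, one projects an ideal from a larger regular cardinal.

The next lemma puts a given poset inside a witnessing forcing.

**Lemma 2.1.** *Let $P,D$ be posets, and let $\dot g_i$, for $i\in I$, be $D$-names. Suppose $D$ forces that these are $V$-generic filters on $P$ whose union is $P$. There is a poset $Q=P\sqcup(I\times D)$ such that:*

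1. *$P$ is a complete suborder of $Q$.*
2. *Every $Q$-generic filter has the form $H=\dot g_i^K\cup(\{i\}\times K)$ for some $i$ and some $D$-generic $K$. Hence $V[H]=V[K]$.*
3. *$Q$ is ccc if $D$ is ccc and $I$ is countable. It is σ-closed if $P$ and $D$ are.*

*Proof.* To make the union disjoint, take $I$ to be an interval of ordinals above the rank of $P$. Keep the orders on $P$ and on each copy of $D$, and add the relations
$$(i,d)\le p\quad\Longleftrightarrow\quad d\Vdash p\in\dot g_i.$$
Since the filters cover $P$, the set $I\times D$ is dense in $Q$. Since each $\dot g_i$ names a generic filter, incompatible elements of $P$ remain incompatible and maximal antichains of $P$ remain maximal. This gives 1, 2 and the ccc assertion. Finally, a decreasing sequence in $Q$ either stays in $P$ or eventually stays in one copy of $D$. ∎

## 3. Proof of Theorem A

In this section $\kappa=\omega_2$.

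Suppose $j:V\to M$ is a generic embedding by σ-closed forcing, of supercompact type at $\lambda$. Let $R\in H(\lambda^+)$ be σ-closed, with $2^{|R|}\le\lambda$. Then $R$ is σ-closed in $M$, since no countable sequences from $V$ are added. By (F1) and $\lambda<\omega_2^M$, the model $M$ can enumerate the dense subsets of $R$ from $V$ in length $\omega_1$. Hence:

**(G)** $M$ contains a $V$-generic filter on $R$ through any prescribed condition.

We also need some elementary facts about projections. Let $\dot F$ be a $Q$-name for a $V$-generic filter on $R$. Call $r\in R$ a *reduction* of $q\in Q$ if every $r'\le r$ is forced into $\dot F$ by some extension of $q$. Extensions of reductions are reductions.

**Lemma 3.1.**

1. *Every $q$ has a reduction.*
2. *If $q\Vdash s\in\dot F$, then every reduction of $q$ is compatible with $s$. Hence $q$ has a reduction below $s$.*
3. *If $r$ is a reduction of $q$ and $E\subseteq Q$ is dense, then the reductions of conditions $q'\le q$ in $E$ are dense below $r$.*

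*Proof.* If 1 failed, $\{r:q\Vdash r\notin\dot F\}$ would be dense, contradicting genericity. For 2, some extension of $q$ forces both conditions into $\dot F$. For 3, given $r'\le r$, choose $q'\le q$ in $E$ forcing $r'\in\dot F$, and apply 2. ∎

### The equivalence

Only 1 ⇒ 3 needs proof. We thin the forcing to a tree whose generic branch can be read off in the ultrapower. Trees of this general kind are built from winning strategies in [FMZ].

Fix a σ-closed $P$ and a cardinal $\mu\ge\kappa$ with $P\in H(\mu^+)$ and $2^{|P|}\le\mu$. Put
$$Z={}^{\omega_1}\kappa\times\mathcal P_\kappa\mu,\qquad \lambda=2^{|Z|},\qquad T={}^{<\omega_1}\lambda.$$
Then $|T|=\lambda$. Let $Q_0$ be σ-closed and force that $i:V\to N$ has supercompact type at $2^\lambda$. By (G), there is a name $\dot c$ for a function $c:\omega_1\to\lambda$ in $N$ that is $T$-generic over $V$. In particular, $c$ is onto. Let $\dot U$ name
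$$\{A\in\mathcal P(Z)^V:(c,i''\mu)\in i(A)\}.$$

Say that $q$ *settles* $f:Z\to\mu$ if one of the following holds:

- for some $\eta<\mu$, $q$ forces $f^{-1}\{\eta\}\in\dot U$;
- $q$ forces $\{(x,z):f(x,z)\notin z\}\in\dot U$.

Such conditions are dense. A condition settling the characteristic function of $A$ decides whether $A\in\dot U$. Enumerate the functions $Z\to\mu$ as $\langle f_\xi:\xi<\lambda\rangle$.

By recursion on $t\in T$ we choose $q_t\in Q_0$ and $s_t\in T$ with $q_t\Vdash s_t\subseteq\dot c$. Start with the trivial condition and the empty sequence. Given $q_t$ and $s_t$, choose a reduction $u_t\supseteq s_t$ of $q_t$, with respect to the filter given by $\dot c$. For $\xi<\lambda$ put
$$s_{t^\frown\xi}=u_t{}^\frown\xi,$$
and choose $q_{t^\frown\xi}\le q_t$ that forces $s_{t^\frown\xi}\subseteq\dot c$ and settles $f_\xi$. At limits, take unions of the sequences and lower bounds of the conditions.

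Let $D$ be the tree of all initial segments of the sequences $s_t$. The map $t\mapsto s_t$ is a dense embedding of $T$ into $D$.

The tree $D$ is σ-closed. Indeed, let $v$ be the union of a countable chain in $D$. By continuity there is a longest $t$ with $s_t\subseteq v$. Every member of $D$ extending $s_t$ either is an initial segment of $u_t$ or extends some $s_{t^\frown\xi}$. Therefore $v\subseteq u_t$, and $v\in D$.

Let $b:\omega_1\to\lambda$ be $T$-generic, and put
$$d=\bigcup_{\alpha<\omega_1}s_{b\restriction\alpha},\qquad
U=\{A:\exists\alpha\ \ q_{b\restriction\alpha}\Vdash A\in\dot U\}.$$
Since $b$ is onto $\lambda$, so is $d$, and every $f_\xi$ is settled along $b$. Thus $U$ is an ultrafilter on $\mathcal P(Z)^V$. Any countable sequence of members of $U$ lies in $V$, and a single condition forces all its terms into $\dot U$. So its intersection is nonempty. Hence $U$ has a well-founded ultrapower $j:V\to M\subseteq V[b]=V[d]$.

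The function $(x,z)\mapsto z$ represents $j''\mu$: each set $\{(x,z):\eta\in z\}$ is in $U$, and every function $Z\to\mu$ has been settled. Also, $U$ concentrates on pairs with $z\cap\kappa\in\kappa$ and $|z|<\kappa$. Thus $j''\kappa$ is an ordinal below $j(\kappa)$. It follows that $\operatorname{crit}j=\kappa$ and $j(\kappa)>\mu$.

The function $(x,z)\mapsto x$ represents a map $\bar d\in M$ from $\omega_1$ onto an ordinal. For $\alpha,\beta<\omega_1$, some $q_{b\restriction\gamma}$ forces that $\dot c$ agrees with $d$ at $\alpha$ and $\beta$. Hence
$$\bar d(\alpha)\le\bar d(\beta)\iff d(\alpha)\le d(\beta).$$
Both ranges are ordinals, so $\bar d=d$. Thus the $D$-generic filter $\{d\restriction\alpha:\alpha<\omega_1\}$ belongs to $M$, and $\lambda<\omega_2^M=j(\kappa)$.

By (G), for each $p\in P$ choose a $D$-name for a $V$-generic filter on $P$ that contains $p$ and belongs to $M$. Lemma 2.1 gives a σ-closed $Q$ of size $\lambda$, with $P$ as a complete suborder, whose generic filter belongs to $M$. ∎

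### The forcing axiom

Assume 1. Let $P$ be σ-closed, let $\mathcal D$ be a family of $\aleph_1$ dense sets, and let $\dot S_\xi$, for $\xi<\omega_1$, be names for stationary subsets of $\omega_1$. We must find a filter $g$ meeting the members of $\mathcal D$ such that each set
$$\{\alpha:\exists p\in g\ \ p\Vdash\alpha\in\dot S_\xi\}$$
is stationary.

For each countable limit $\alpha$, Bernstein's construction gives a map $\chi_\alpha:{}^\alpha2\to\omega_1$ that takes every value on every nonempty perfect subset of the Cantor space ${}^\alpha2$. Put $R=P\times{}^{<\omega_1}2$. Take a generic embedding $j:V\to M\subseteq V[H]$ by a σ-closed $Q$, of supercompact type at a sufficiently large cardinal.

As in (G), construct in $M$ a decreasing sequence $r_\alpha=(p_\alpha,c_\alpha)$, for $\alpha<\omega_1$, generating a $V$-generic filter $F$ on $R$. At successor stages, meet the dense sets and properly extend the second coordinate. At a limit $\alpha$, put $c_\alpha=\bigcup_{\beta<\alpha}c_\beta$ and choose a lower bound $p_\alpha$ subject to this rule:

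**(∗)** If $\operatorname{dom}c_\alpha=\alpha$ and some lower bound of $\{p_\beta:\beta<\alpha\}$ forces $\alpha\in\dot S_{\chi_\alpha(c_\alpha)}$, then $p_\alpha$ is such a lower bound.

The maps $\chi_\alpha$ and the relevant part of the forcing relation of $V$ are available in $M$ by (F1).

**Claim.** *Each set $T_\xi=\{\alpha:p_\alpha\Vdash\alpha\in\dot S_\xi\}$ is stationary in $V[H]$.*

*Proof.* Work in $V$ with names for these objects. Fix $\xi$, a condition $q\in Q$, and a name $\dot C$ for a club. Let $(p^0,c^0)$ be a reduction of $q$ with respect to $\dot F$, and let $\theta$ be large and regular.

There are a countable $X\prec H(\theta)$ containing these objects, an $X$-generic filter $h\subseteq P\cap X$ containing $p^0$, and a lower bound $p^*$ of $h$, such that
$$p^*\Vdash\alpha\in\dot S_\xi,\qquad\text{where }\alpha=X\cap\omega_1.$$
To see this, take a $P$-generic $G\ni p^0$. By stationarity, choose in $V[G]$ a countable $X\prec(H(\theta)^V,\in,G)$ containing the parameters, with $X\cap\omega_1\in\dot S_\xi^G$. By σ-closure, $X$ and $h=G\cap X$ lie in $V$, and $G$ contains a suitable $p^*$.

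For each dense open $E\subseteq R$ in $X$, the set
$$\{c\in X:\exists p\in h\ \ (p,c)\in E\}$$
is dense in ${}^{<\omega_1}2\cap X$. Build a binary splitting tree of extensions of $c^0$ in $X$, meeting the $n$-th of these sets at level $n$. The unions along its branches form a perfect subset of ${}^\alpha2$. Choose $c^*$ in this perfect set with $\chi_\alpha(c^*)=\xi$. Then
$$F^*=h\times\{c^*\restriction\beta:\beta<\alpha\}$$
is an $X$-generic filter containing $(p^0,c^0)$.

Using Lemma 3.1(3), choose $q=q_0\ge q_1\ge\cdots$ in $X$, meeting every dense subset of $Q$ in $X$, so that each $q_n$ has a reduction in $F^*$. Let $q^*$ be a lower bound. Then $q^*\Vdash\alpha\in\dot C$.

For $\beta<\alpha$, some $q_n$ decides $\dot r_\beta$, with a value $r_\beta\in X$. By Lemma 3.1(2), the extensions of $r_\beta$ are dense below a member of $F^*$. Hence $r_\beta\in F^*$.

So $q^*$ forces that $\dot c_\alpha=c^*$ and that $p^*$ is a lower bound of $\{\dot p_\beta:\beta<\alpha\}$. By (∗), it forces $\alpha\in\dot T_\xi\cap\dot C$. This proves the claim.

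By (F1), $M$ contains the filter on $j(P)$ generated by the conditions $j(p_\alpha)$. It meets every member of $j(\mathcal D)=j''\mathcal D$. Its interpretation of $j(\dot S_\xi)$ contains $T_\xi$, so it is stationary in $M$. Since $j$ fixes $\omega_1$, elementarity gives the required filter in $V$. ∎

## 4. Proof of Theorem B

**Lemma 4.1.** *Assume $\mathsf{MA}_{<\kappa}$. Let $j:V\to M\subseteq V[K]$ be a ccc generic embedding of supercompact type at $\lambda$. Let $P\in H(\lambda^+)$ be ccc, with $2^{|P|+\aleph_0}\le\lambda$. Then $M$ contains a sequence $\langle g_n:n<\omega\rangle$ of $V$-generic filters on $P$ whose union is $P$.*

*Proof.* By (F2), $\mathsf{MA}_{\aleph_1}$ holds, so finite support products of ccc posets are ccc. Let $R$ be the finite support product of $\omega$ copies of $P$. Its product with the forcing adding $K$ is ccc. Hence $R$ is ccc in $V[K]$, and therefore in $M$.

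By (F1), $M$ contains a $\lambda$-enumeration of the dense subsets of $R$ from $V$. Since $M\models\mathsf{MA}_{<j(\kappa)}$, it contains a $V$-generic filter on $R$. Its coordinate filters are $V$-generic, and they cover $P$ by density. ∎

In Theorem B, 1 ⇒ 2 is trivial, and 3 ⇒ 4 is (F3).

For 2 ⇒ 3, it suffices to verify Martin's Axiom for a ccc poset $P\in H(\kappa)$ and fewer than $\kappa$ dense sets. A witnessing embedding fixes these objects, and $H\cap P\in M$ meets the dense sets. Elementarity finishes the argument.

Assume 4. Recall the standard properties of generic ultrapowers [Fo]. For an ideal $I$ on $Z=\mathcal P_\kappa\lambda$ as in 4, the algebra $B=\mathcal P(Z)/I$ is complete and ccc. A generic $K\subseteq B$ yields an embedding $j:V\to M$ of supercompact type at $\lambda$, and
$$[A]_I\in K\iff j''\lambda\in j(A).$$
In particular, (F3) applies.

Given a ccc $P$, choose an arbitrarily large strong limit $\lambda>\kappa$ of cofinality $\kappa$ with $P\in H(\lambda)$. Every strong limit $\mu\in(\kappa,\lambda)$ of cofinality $\omega$ satisfies
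$$2^\mu=\mu^{\aleph_0}\le(\mu^+)^{<\kappa}=\mu^+.$$
These $\mu$ form a stationary subset of $\lambda$, so $2^\lambda=\lambda^+$ by Silver's theorem. Also $|Z|=\lambda$.

We now find a presentation of $B$ whose generic filter belongs to $M$.

For $\alpha<\lambda^{++}$ there are at most $\lambda^+$ functions $Z\to\alpha$. So $B$ forces $j(\alpha)<\lambda^{++}$. By the ccc, there is $h(\alpha)<\lambda^{++}$ such that $B$ forces $j(\alpha)<h(\alpha)$. If $\beta<\lambda^{++}$ has cofinality $\omega$ and is closed under $h$, then
$$\Vdash_B\ j(\beta)=\sup j''\beta=\beta.$$

Choose distinct ordinals $\beta_A$ of this kind for all $A\subseteq Z$, and choose $\gamma<\lambda^{++}$ above them. Define $F:\gamma\to\mathcal P(Z)$ by $F(\beta_A)=A$, with value $\emptyset$ elsewhere. Let $\dot x$ name
$$x=\{\beta<\gamma:j''\lambda\in j(F)(\beta)\}.$$
This set belongs to $M$. In $V$, put
$$e(\beta)=[\![\beta\in\dot x]\!],\qquad D=\{\beta<\gamma:e(\beta)\ne0\},$$
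and order $D$ by $\beta\le_D\beta'$ if and only if $e(\beta)\le e(\beta')$.

It is forced that $j(F)(\beta_A)=j(F)(j(\beta_A))=j(A)$. Hence $e(\beta_A)=[A]_I$. Thus $e$ maps $D$ onto $B\setminus\{0\}$, and $D$ is forcing equivalent to $B$. The $D$-generic filter corresponding to $K$ is $e^{-1}[K]=x\in M$.

Lemmas 4.1 and 2.1 now give a ccc poset $Q$, with $P$ as a complete suborder, whose generic filter belongs to $M$. Its size is at most $\lambda^+$. By (F1), $j(\kappa)\ge(\lambda^+)^M\ge\lambda^+$. This proves 1. ∎

## 5. Lifting from a ground

The first part of the next proposition is the classical lifting of an embedding through ccc forcing; see [Fo]. Lemma 4.1 supplies Laver-genericity, so no Laver function or special iteration is needed.

**Proposition 5.1.** *Let $V=W[G]$, where $G$ is generic for a complete ccc Boolean algebra $A\in W$. Suppose $\kappa$ has one of the four properties $\Phi$ in $W$. Then $\kappa$ is ccc-generically $\Phi$ in $V$.*

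*If also $V\models\mathsf{MA}_{<\kappa}$, then $\kappa$ is Laver-generically $\Phi$ for ccc posets. It is tightly so if $\Phi$ is supercompact or super almost-huge, or if $|A|\le\kappa$.*

*Proof.* Given a ccc $P\in V$, take an arbitrarily large $\lambda=\beth_\lambda^W>\kappa$ of cofinality $\kappa$, with $A\in W_\lambda$ and $P\in V_\lambda$. In $W$, choose $i:W\to N$ of type $\Phi$ at $\lambda$, with ${}^\lambda N\subseteq N$. We make the choice as follows.

- For supercompactness, use the ultrapower by a normal measure on $\mathcal P_\kappa\lambda$.
- For super almost-hugeness, use the direct limit of an almost huge tower [Ka, Theorem 24.11].
- For superhugeness, use a huge embedding with target above $\lambda$.
- For extendibility, use the theorem of [Ts] that there is an embedding with $i(\kappa)>\lambda$, ${}^\lambda N\subseteq N$ and $W_{i(\lambda)}\subseteq N$.

By closure, $i(A)$ is ccc in $W$ and $i\restriction A\in N$. Maximal antichains of $A$ are countable, so $i\restriction A$ is a complete embedding into $i(A)$. Its quotient
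$$D=\{d\in i(A):\forall a\in G\ \ d\wedge i(a)\ne0\}$$
belongs to $N[G]$ and is ccc in $V$.

If $K$ is $D$-generic over $V$, then it is $i(A)$-generic over $W$, it contains $i''G$, and $V[K]=W[K]$. Thus $i$ lifts to
$$j:V\to M=N[K]=N[G][K].$$
This embedding has type $\Phi$ at $\lambda$. For extendibility, use $V[K]_{i(\lambda)}=W_{i(\lambda)}[K]$. In the other cases, use that $j$ and $i$ agree on ordinals and that cofinalities are preserved.

Now assume $\mathsf{MA}_{<\kappa}$. We have $V_\lambda=W_\lambda[G]\subseteq N[G]$. By Lemma 4.1, for every $V$-generic $K$, the model $N[G][K]$ contains an $\omega$-sequence of $V$-generic filters covering $P$. So $D$ forces the existence of such a sequence over $N[G]$, and we can choose names $\langle\dot g_n:n<\omega\rangle$ in $N[G]$.

Lemma 2.1 gives a ccc poset $Q\in N[G]$, with $P$ as a complete suborder, whose generic filter belongs to $M$. Moreover, $|Q|\le\lambda+|i(A)|$.

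It remains to estimate $|i(A)|$ in $W$.

- In the supercompact case, $|i(A)|\le2^\lambda<i(\kappa)$.
- In the almost huge case, every member of $i(A)$ has the form $i(f)(i''\mu)$, where $\mu<i(\kappa)$ and $f:\mathcal P_\kappa\mu\to A$. As $i(\kappa)$ is inaccessible, $|i(A)|\le i(\kappa)$.
- If $|A|\le\kappa$, then $|i(A)|\le i(\kappa)$ by elementarity. ∎

**Remark 5.2.** Here $Q\in N[G]\subseteq M$. We may replace $Q$ by the equivalent two-step ccc iteration $P*(Q/\dot G_P)$, formed in $N[G]$. In the tight cases, the estimates also give $|\mathrm{RO}(Q)|\le|Q|^{\aleph_0}\le j(\kappa)$. Thus the additional requirements of [F2] hold.

In the almost huge case, $|Q|=j(\kappa)$ exactly. Indeed, $j(\kappa)$ is inaccessible in $V$, while $M$ has at least $j(\kappa)$ reals.

**Proof of Theorem D.** Under $\mathsf{MA}_{<\kappa}$ we have $2^\mu=2^{\aleph_0}$ for all infinite $\mu<\kappa$. Hence $\operatorname{cf}(2^{\aleph_0})\ge\kappa$, and the first assertion follows from Theorem B.

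For the converse, $\kappa$ is supercompact in all four cases. So $\theta^{<\kappa}=\theta$ by Solovay's theorem. The usual finite support iteration of length $\theta$ of ccc posets of size less than $\kappa$ therefore forces $\mathsf{MA}_{<\kappa}$ and $2^{\aleph_0}=\theta$. The bookkeeping works because $\operatorname{cf}\theta\ge\kappa$: every instance of size less than $\kappa$ appears at an intermediate stage. Now apply Proposition 5.1 and Remark 5.2. ∎

Starting with two supercompact cardinals, the same argument gives two distinct tightly Laver-generically supercompact cardinals for ccc posets.

Taking $\theta=\kappa^+$ shows that Laver-generic supercompactness for ccc posets does not imply the principle $\mathsf{SDLS}^{int}_+(\mathcal L^{PKL}_{stat},{<}2^{\aleph_0})$ of [FOS]. That principle makes the continuum weakly Mahlo [FOS, Corollary 4.4].

## 6. Recovering the ground

We use three known theorems.

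- **Bukovský [Bu].** Let $W\subseteq V$ be an inner model of ZFC. Suppose that for every function $f:\alpha\to\mathrm{Ord}$ in $V$ there is $F\in W$ such that $f(\xi)\in F(\xi)$ and $F(\xi)$ is countable in $W$, for all $\xi<\alpha$. Then $W$ is a ccc ground.
- **Tarski (see [Ka, §16]).** If $\mu>2^{\aleph_0}$ carries a nontrivial $\mu$-complete $\aleph_1$-saturated ideal, then $\mu$ is measurable.
- **Fuchino–Sakai [FS].** A ccc-generically supercompact cardinal is a limit of critical points of ccc generic embeddings.

The following approximation property is also known; see [Us].

**Lemma 6.1.** *Let $W'$ be a ccc extension of $W$, and let $x\in W'$ be a subset of $Y\in W$. If $x\cap a\in W$ for all $a\in W$ of size at most $\aleph_1$, then $x\in W$.*

*Proof.* Work in $W$. Suppose a complete ccc algebra forces that $\dot x$ is a counterexample. For $a\in[Y]^{\le\aleph_1}$, the nonzero values $[\![\dot x\cap a=y]\!]$ form a countable maximal antichain $A_a$.

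No condition decides all of $\dot x$. So by adding countably many points to $a$, we obtain $a'$ such that each member of $A_{a'}$ is strictly below a member of $A_a$. Iterate this to obtain a continuous chain $\langle a_\xi:\xi\le\omega_1\rangle$.

Fix a member of $A_{a_{\omega_1}}$. The members of the antichains $A_{a_\xi}$ above it form a strictly decreasing $\omega_1$-sequence. This contradicts the ccc. ∎

### Local grounds

Call a set of ordinals *small* if its order type is less than $\omega_2$. A *local ground* is a transitive set $N\models\mathrm{ZFC}$, of height $o(N)>\omega_3$, such that the following hold for all $\alpha<o(N)$.

**(Cov)** For every $f:\alpha\to\alpha$ there is $F:\alpha\times\omega\to\alpha$ in $N$ with $f(\xi)\in\{F(\xi,n):n<\omega\}$ for all $\xi<\alpha$.

**(App)** If $x\subseteq\alpha$ and $x\cap a\in N$ for all small $a\in N$, then $x\in N$.

The *root* of $N$ is $N\cap\mathcal P(\omega_2)$. By (Cov), every small subset of $\alpha<o(N)$ is covered by a small set in $N$. Also, each $\eta<\omega_3$ can be injected into $\omega_2$ in $N$.

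We will use two observations.

**(L1)** If $W$ is a ccc ground and $\theta$ is inaccessible in $W$, then $W_\theta$ is a local ground. This follows from the ccc and Lemma 6.1.

**(L2)** Let $M_0,M_1$ be transitive class models of ZFC with the same $\omega_1,\omega_2,\omega_3$, both containing $N$. Suppose every bounded subset of $o(N)$ in $M_0$ belongs to $M_1$. If $N$ is a local ground in $M_1$, then it is one in $M_0$. This holds because (Cov) and (App) are universal statements about such subsets.

The next lemma is a one-sided form of the Hamkins–Laver uniqueness argument for grounds [La].

**Lemma 6.2.** *Let $N,N'$ be local grounds with $o(N)\le o(N')$. If the root of $N$ is contained in that of $N'$, then $N\subseteq N'$. If the roots are equal, then $N=N'\cap V_{o(N)}$.*

*Proof.* Fix $\alpha$ below both heights and a small $a\subseteq\alpha$ in $N$. Build an increasing sequence $\langle a_\xi:\xi<\omega_2\rangle$ of small subsets of $\alpha$, starting with $a$. By covering, we can arrange that cofinally many terms lie in $N$ and cofinally many lie in $N'$. Let $u$ be the union.

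For every small $c$, we have $u\cap c=a_\xi\cap c$ for all sufficiently large $\xi$. Hence $u\in N\cap N'$ by (App).

In $N$, choose a bijection $\sigma:\zeta\to u$ with $\zeta\le\omega_2$. The induced well-ordering of $\zeta$ is coded by a subset of $\omega_2$, so it belongs to $N'$. Its unique isomorphism onto $(u,<)$ is $\sigma$, so $\sigma\in N'$. Also $\sigma^{-1}[a]\in N'$. Therefore $a\in N'$.

Now let $x\in N$ be any subset of $\alpha$. Given a small $c\subseteq\alpha$ in $N'$, cover it by a small $a\in N$. Then
$$x\cap c=(x\cap a)\cap c\in N'.$$
By (App), $x\in N'$. Every member of $N$ is coded in $N$ by a set of ordinals, so $N\subseteq N'$.

If the roots are equal, symmetry shows that the models have the same subsets of each $\alpha<o(N)$. Induction gives $V_\beta^N=V_\beta^{N'}$ for $\beta<o(N)$. At successor steps, use a bijection in $N$ between $V_\beta^N$ and an ordinal. ∎

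### The ground theorem

Call a ccc generic embedding *full* if $\mathcal P(\alpha)^V\subseteq M$ for all $\alpha<j(\kappa)$.

**Theorem 6.3.** *Suppose $\kappa$ is ccc-generically supercompact and is the critical point of full embeddings with arbitrarily large $j(\kappa)$. Then there is $r\subseteq\mathcal P(\omega_2)$, with $|r|<\kappa$, such that the union $W$ of all local grounds with root $r$ is a ccc ground.*

*Proof.* Let $j:V\to M\subseteq V[H]$ be any full embedding with $\delta=j(\kappa)>(2^{\aleph_0})^V$.

*Step 1: $\delta$ is a limit of measurable cardinals of $V$.*

By the Fuchino–Sakai theorem, (F2) and elementarity, cofinally many $\mu<\delta$ carry in $M$ a nontrivial $\mu$-complete $\aleph_1$-saturated ideal $J$. Fix such a $\mu>(2^{\aleph_0})^V$.

By fullness, $M$ contains every sequence in $V$ of at most $\mu$ subsets of $\mu$. So $\mu$ is regular in $V$, and $J\cap V$ has the following properties:

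- it is a proper ideal on $\mathcal P(\mu)^V$ containing the singletons;
- it is closed under unions of sequences in $V$ of length less than $\mu$;
- it contains a tail of every $\omega_1$-sequence in $V$ of pairwise disjoint subsets of $\mu$.

Let $p\in H$ force these properties of a name $\dot J$. In $V$, put $I=\{A\subseteq\mu:p\Vdash A\in\dot J\}$. This is a nontrivial $\mu$-complete ideal. For any $\omega_1$-sequence of disjoint sets, the ccc bounds the possible starting points of the tail. So $I$ contains a tail of the sequence, and $I$ is $\aleph_1$-saturated. By Tarski's theorem, $\mu$ is measurable.

*Step 2: the choice of $r$.*

Let $\theta<\delta$ be inaccessible in $V$. By fullness, $V_\theta\in M$, where $V_\theta$ is computed in $V$. By (L1) it is a local ground in $V[H]$, and by (L2) it is one in $M$. All these local grounds have root $\mathcal P(\omega_2)^V$, which has size less than $\delta$ in $M$. Their heights are cofinal in $\delta$ by Step 1.

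By elementarity, there is $r\subseteq\mathcal P(\omega_2)$ in $V$, with $|r|<\kappa$, such that local grounds with root $r$ have cofinally many heights below $\kappa$. Fix this $r$. Every embedding with critical point $\kappa$ fixes it, since $r\in H(\kappa)$.

*Step 3: local grounds with root $r$ have arbitrarily large heights.*

Take any full $j$ as above. In $M$, local grounds with root $r$ have cofinally many heights below $\delta$. Let $N$ be one of them. Choose another, $N'$, and a $V$-inaccessible $\theta$ such that
$$o(N)<o(N')<\theta<\delta.$$
Since $r\subseteq\mathcal P(\omega_2)^V$, Lemma 6.2 applied in $M$ gives
$$N\in N'\subseteq V_\theta.$$
So $N\in V$. By fullness and (L2), it is a local ground in $V$. As $\delta$ can be arbitrarily large, Step 3 follows.

*Step 4: the union is a ccc ground.*

By Lemma 6.2, the local grounds with root $r$ are rank initial segments of one another. Their union $W$ is transitive, is closed under the Gödel operations, and contains $W\cap V_\alpha$ for every $\alpha$. Hence it is an inner model of ZF [Je, Theorem 13.9]. It satisfies Choice because each local ground does. By (Cov) and Bukovský's theorem, $W$ is a ccc ground. ∎

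Fix $r$ and $W$ as in the theorem. Let $j:V\to M\subseteq V[H]$ be any ccc generic embedding with critical point $\kappa$. Let $W^*$ be the class defined from $r$ in $M$ in the same way as $W$. Then $j\restriction W:W\to W^*$ is elementary, and
$$W^*\cap\mathcal P(\omega_2)=r=W\cap\mathcal P(\omega_2).$$
Note that $V[H]$ is a ccc extension of $W$.

The next lemma adapts Hamkins's arguments for restricting embeddings [Ha].

**Lemma 6.4.**

1. *If $j''\mu\in M$, then $j''\mu\in W^*$.*
2. *If $Z\in W$ and $s\in j(Z)$, then $U=\{A\in\mathcal P(Z)^W:s\in j(A)\}$ belongs to $W$.*

*Proof.* For 1, let $a\in W^*$ be small. The set $\{\xi<\mu:j(\xi)\in a\}$ is small in $V[H]$. So it is covered by a small $b\subseteq\mu$ in $W$. Since $j(b)=j''b$,
$$a\cap j''\mu=a\cap j(b)\in W^*.$$
Now apply (App) in $M$.

For 2, let $\langle A_\xi:\xi<\omega_1\rangle\in W$ be a sequence of subsets of $Z$. Its image under $j$ and the point $s$ belong to $W^*$. Hence
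$$\{\xi<\omega_1:s\in j(A_\xi)\}\in r\subseteq W.$$
Lemma 6.1 gives $U\in W$. ∎

## 7. Proof of Theorem C

### Parts 1 and 2

Proposition 5.1 gives both implications from right to left. Laver-generic $\Phi$-ness implies $\mathsf{MA}_{<\kappa}$ by Theorem B. It remains to show that a ccc-generically $\Phi$ cardinal is $\Phi$ in a ccc ground.

In each of the three cases the hypotheses of Theorem 6.3 hold, by (F1) or directly from the definition. Let $r$ and $W$ be as given there. By Step 1 of its proof, $V$ has a proper class of inaccessible cardinals.

**Superhuge.** Take $j$ with $j''\delta\in M$, where $\delta=j(\kappa)$ is arbitrarily large. Put
$$Z=\{z\in\mathcal P(\delta)^W:\operatorname{otp}z=\kappa\}.$$
By Lemma 6.4, $j''\delta\in j(Z)$, and the ultrafilter derived from $j''\delta$ belongs to $W$. There it is $\kappa$-complete, normal and fine. Thus $\kappa$ is huge with target $\delta$ in $W$ [Ka, Theorem 24.8].

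**Super almost-huge.** Take a witnessing $j$ with arbitrarily large regular $\delta=j(\kappa)$. For $\kappa\le\mu<\delta$, let $U_\mu$ be the ultrafilter on $(\mathcal P_\kappa\mu)^W$ derived from $j''\mu$. By Lemma 6.4, it is a normal measure in $W$. These measures project to one another.

Consider the set $\{(\mu,A):A\in U_\mu\}$. Since $\delta$ is regular, its intersection with any set in $W$ of size at most $\aleph_1$ can be computed in $W$ from a single $U_\mu$. By Lemma 6.1, the whole tower belongs to $W$.

Let $i:W\to W'$ be its direct limit ultrapower. The map
$$k(i(f)(i''\mu))=j(f)(j''\mu)$$
embeds $W'$ elementarily into $W^*$. So $W'$ is well-founded, and $k\circ i=j\restriction W$. Taking $f$ to be the order type function shows that $k$ fixes every $\mu<\delta$. Since $k(i(\kappa))=\delta$, we get $i(\kappa)=\delta$.

By regularity, any $\nu<\delta$ elements of $W'$ can be represented at a single level $\mu\ge\nu$. If their sequence lies in $W$, it is computed in $W'$ from $i''\mu$ and the image of the sequence of representing functions. Hence $W'$ is closed under sequences of length less than $\delta$ in $W$. So $\kappa$ is almost huge with target $\delta$ in $W$.

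**Extendible.** Let $\kappa<\theta<\theta'$, with $\theta$ and $\theta'$ inaccessible. Take $j$ of extendible type at $\theta'$.

The set $j(W_{\theta'})$ is a local ground with root $r$ in $M$. By (L2), it is one in $V[H]$. By (L1), so is $W_\eta$ for each inaccessible $\eta>j(\theta')$. Lemma 6.2 in $V[H]$ gives
$$j(W_{\theta'})=W_{j(\theta')}.$$

The set $j''\theta$ has rank less than $j(\theta')$, so it lies in $M$. By Lemma 6.4, it lies in $j(W_{\theta'})\subseteq W$.

Choose a bijection $b:\theta\to W_\theta$ in $W$. Then $j(b)\in W$, and $j(b(\xi))=j(b)(j(\xi))$ for $\xi<\theta$. Thus $W$ contains the elementary embedding
$$j\restriction W_\theta:W_\theta\to W_{j(\theta)}.$$
Its critical point is $\kappa$, and $j(\kappa)>\theta$. Hence $\kappa$ is extendible in $W$.

### Part 3

The super almost-huge case follows from Proposition 5.1. Let $\Phi$ be extendible or superhuge.

Suppose $\kappa$ is tightly Laver-generically $\Phi$. Take a tight witness at a sufficiently large $\lambda$, and put $\delta=j(\kappa)$. Then $\mathcal P(\delta)^V\subseteq M$. So $\delta$ is regular in $V$, and it is inaccessible by Step 1 of Theorem 6.3.

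Since $|Q|\le\delta$, we have $V[H]\models2^{\aleph_0}\le\delta$. Also,
$$(\delta^+)^M=(\delta^+)^V=(\delta^+)^{V[H]}.$$
Therefore $M\models2^{\aleph_0}\le\delta$. By elementarity $2^{\aleph_0}\le\kappa$, and $\mathsf{MA}_{<\kappa}$ gives equality.

Conversely, suppose $2^{\aleph_0}=\kappa$. Write $V=W[G]$, where $\kappa$ is $\Phi$ in $W$ and $G$ is generic for a complete ccc algebra $A$. By $\mathsf{MA}_{<\kappa}$, we have $2^{\aleph_2}=\kappa$. Choose $x\subseteq\kappa$ coding all subsets of $\omega_2$, and a name $\dot x\in W$ for it.

Let $A_0$ be the complete subalgebra generated by the values $[\![\xi\in\dot x]\!]$ for $\xi<\kappa$. By the ccc, $|A_0|\le\kappa^{\aleph_0}=\kappa$ in $W$. The model $W_0=W[G\cap A_0]$ is a ccc ground of $V$ containing $\mathcal P(\omega_2)^V$.

By (L1) and Lemma 6.2, $(W_0)_\theta=V_\theta$ for every inaccessible $\theta$. Thus $V=W[G\cap A_0]$. Proposition 5.1 now gives tightness.

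### Consistency strength

Part 1 gives the lower bounds. For the upper bounds, start with a $\Phi$ cardinal $\kappa$ and force $\mathsf{MA}+2^{\aleph_0}=\kappa$ by ccc forcing. Parts 2 and 3 show that $\kappa$ is tightly Laver-generically $\Phi$ for ccc posets in the extension. ∎
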